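\documentclass[a4paper,english]{article}
\usepackage[margin=2.68cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\opt}{opt}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\minTR}{\textsc{Min TR Edge Deletion}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\[1.2mm]\textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\medskip}

\title{Polylogarithmic approximations for restricting\\ the size of an epidemic in temporal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enright, Meeks, Mertzios and Zamaraev introduced the problem of deleting the fewest edges from a temporal graph so that no vertex can infect more than $h$ vertices. They gave an $h$-approximation and asked for a better ratio on general graphs. We show that an arbitrarily small relative tolerance in the size of the outbreak allows an exponential improvement. In time $2^{h^{O(1)}}n^{O(1)}$ one can delete $O(\varepsilon^{-1}\log^2 h)$ times the optimum number of edges so that every vertex reaches at most $(1+\varepsilon)h$ vertices. In polynomial time we obtain ratio $O(kh^{1/k})$ with outbreaks of size $h^{O(k)}$, and in particular ratio $O(\log h)$ with outbreaks of size $h^{O(\log h)}$. No assumption is made on the underlying graph or the lifetime, and the results extend to waiting-time constraints. They rest on a new decomposition of directed metrics with small out-balls.
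\end{abstract}

\section{Introduction and motivation}

Whether an infection can pass along a chain of contacts depends on the order in which the contacts happen. When that order is recorded, as it is for movements of livestock between farms, the network can be described in the model of Kempe, Kleinberg and Kumar~\cite{KKK}. As in~\cite{EMMZ}, we take each edge to be active once.

\begin{definition}[Temporal graph]
A \emph{temporal graph} $(G,\lambda)$ consists of a simple undirected graph $G=(V,E)$ and a labelling $\lambda:E\to\mathbb N$.
\end{definition}

\begin{definition}[Temporal path]
A path of $G$ is \emph{temporal} if the labels increase strictly along it. The \emph{reachability set} of a vertex $v$ consists of the last vertices of all temporal paths starting at $v$, including $v$ itself.
\end{definition}

The reachability set of $v$ is the largest outbreak that $v$ can cause. Enright, Meeks, Mertzios and Zamaraev~\cite{EMMZ} asked how few edges must be deleted to bring every such set down to size $h$. They showed that this problem is NP-hard already for $h=6$, and gave an exact algorithm parameterised by $h$, the maximum degree and the treewidth together. For general graphs they gave an $h$-approximation, which becomes an $h(h+1)/2$-approximation under waiting-time constraints. Their paper ends by asking whether the ratio for general graphs can be improved. Later work has considered other interventions, such as reordering or delaying contacts~\cite{EMS,DP,MRZ}, and other structural parameters (see the survey~\cite{Meeks}). We know of no earlier algorithm with ratio $o(h)$ on general graphs, even for fixed $h$ and even when the bound on the outbreak may be relaxed.

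The static version of the problem~\cite{EM}, in which all connected components must have at most $h$ vertices, is much better understood. Lee~\cite{Lee} gave an $O(\log h)$-approximation by taking a spreading metric~\cite{ENRS} and partitioning it into pieces of small diameter, using the method of~\cite{CKR}. Time, however, makes reachability directed. Separating all distant pairs of a directed metric can cost a polynomial factor more than the metric itself~\cite{CK}, so this method does not carry over. We show that logarithmic losses are nevertheless enough for a weaker decomposition, and that the weaker decomposition suffices to control outbreaks.

\paragraph*{Our contribution.}
Let $\opt$ be the least number of deletions that brings every reachability set down to size $h$. An \emph{$(r,H)$-approximation} deletes at most $r\cdot\opt$ edges and brings every reachability set down to size $H$. Our guarantees compare with that of~\cite{EMMZ} as follows, where $n=|V|$.

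\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
 & Ratio $r$ & Outbreak $H$ & Time\\ \hline
\cite{EMMZ} & $h$ & $h$ & polynomial\\
Theorem~\ref{thm:poly} & $O(kh^{1/k})$ & $h^{O(k)}$ & polynomial\\
Corollary~\ref{cor:log} & $O(\log h)$ & $h^{O(\log h)}$ & polynomial\\
Theorem~\ref{thm:fpt} & $O(\varepsilon^{-1}\log^2h)$ & $(1+\varepsilon)h$ & $2^{h^{O(1)}}n^{O(1)}$
\end{tabular}
\end{center}

In Section~\ref{sec:hard} we identify an obstacle to combining the best entries of this table. A polynomial-time algorithm with polylogarithmic ratio and $H=h^{25/24}$ would give a polylogarithmic approximation for multicut in acyclic digraphs.

In Section~\ref{sec:approx} we prove the decomposition. At $O(\log h)$ times the cost of a fractional solution, we delete edges so that the significant edges of every remaining temporal path form $O(\log h)$ consecutive runs, each inside a cluster of size $h^{O(1)}$. Each edge lies in $O(1)$ clusters in expectation. This gives the polynomial-time algorithms. It also shows that, when outbreaks grow subexponentially with the number of generations, deleting an arbitrarily small fraction of the edges makes all outbreaks bounded.

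In Section~\ref{sec:fpt} we prove our main result, the last line of the table. We apply the decomposition to a stronger linear program, which supplies a probability distribution over deletions on each cluster.

Finally, in Section~\ref{sec:clocked} we obtain the same guarantees for the ``clocked'' model of~\cite{EMMZ}, where the previous ratio was quadratic in $h$. We also treat reachability in arbitrary digraphs.

\section{Preliminaries}\label{sec:prelim}

The \emph{maximum reachability} of a temporal graph is the size of its largest reachability set. A set $F\subseteq E$ is a \emph{valid deletion} if $(G,\lambda)\setminus F$ has maximum reachability at most $h$.

\problem{Minimum Temporal Reachability Edge Deletion (Min TR Edge Deletion)}
{A temporal graph $(G,\lambda)$ and an integer $h$.}
{A valid deletion of minimum size.}

We assume that $2\le h\le n$, since the other cases are trivial. Logarithms are to base two. Our algorithms are randomised: the bound on the reachability always holds, and the bound on the number of deleted edges holds in expectation.

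We work with the \emph{transmission digraph} $D$, whose vertices we call \emph{nodes}. For every $v\in V$ it has a \emph{start node} $s_v$, whose \emph{head} is $v$. For every edge $uv$ it has two \emph{edge nodes} $(u,v)$ and $(v,u)$. The edge node $a=(u,v)$ has head $v$, and its edge is $e(a)=uv$. There is an arc from $s_v$ to every node $(v,w)$, and an arc from $(u,v)$ to $(v,w)$ whenever $\lambda(uv)<\lambda(vw)$. No arc enters a start node.

We say that $a$ \emph{reaches $b$ avoiding $F$} if $D$ has a walk $a=a_0,\dots,a_t=b$, where $t\ge0$, with $e(a_i)\notin F$ for all $i\ge1$. This relation is transitive.

\begin{lemma}\label{lem:digraph}
Let $F\subseteq E$.
\begin{enumerate}
\item The reachability set of $v$ in $(G,\lambda)\setminus F$ consists of the heads of the nodes that $s_v$ reaches avoiding $F$.
\item If $F$ is valid, then the nodes that any given node reaches avoiding $F$ have at most $h$ distinct heads.
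\item Let $Q$ be a set of nodes, each reachable from $a\in Q$ by a walk inside $Q$. If the nodes of $Q$ have at most $h$ distinct heads, then $|Q|\le h^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Walks from $s_v$ correspond to walks in $G$ from $v$ with increasing labels, and each of these contains a temporal path with the same ends. This gives the first claim. The second follows because every out-neighbour of a node with head $v$ is an out-neighbour of $s_v$. For the third, each node of $Q\setminus\{a\}$ is an ordered pair of distinct heads of nodes of $Q$, so $|Q|\le1+h(h-1)$.
\end{proof}

\section{Computational hardness}\label{sec:hard}

The inapproximability result of~\cite{EMMZ} concerns instances in which reachability exceeds $h$ by just one, so it says nothing once the bound is relaxed. Here we show that the relaxed problem still contains the following one.

\problem{Acyclic Multicut}
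{A simple acyclic digraph $A$ and pairs $(p_1,q_1),\dots,(p_k,q_k)$ of distinct vertices.}
{A smallest set of arcs that meets every directed path from $p_i$ to $q_i$, for every $i$.}

Let $N\ge2$ bound the numbers of vertices, arcs and pairs. Directed multicut can be approximated within $N^{1/3+o(1)}$~\cite{BS}, and we know of no subpolynomial ratio for the acyclic case. Our reduction uses a set system with small intersections, in the manner of~\cite{NW}.

\begin{theorem}\label{thm:hard}
Let $r$ be a non-decreasing function. If \minTR\ has a polynomial-time $(r(h),h^{25/24})$-approximation, then \textsc{Acyclic Multicut} has a polynomial-time $2r(N^{O(1)})$-approximation.
\end{theorem}
\begin{proof}
Let $\ell$ be the least multiple of $8$ with $2^{\ell/8}\ge10N^3$. A Hamming ball of radius $\ell/4$ in $\{0,1\}^\ell$ has at most $2^{7\ell/8}$ points. We can therefore greedily choose words $w_1,\dots,w_k\in\{0,1\}^\ell$ at pairwise distance at least $\ell/4$. Write $\overline w$ for the complement of a word $w$. For a binary matrix $Z$ with rows $0,1$ and $\ell$ columns, let $Z[w]\in\{0,1\}^\ell$ take from each column the entry in the row specified by $w$. Set
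\[
W=5N^24^\ell,\qquad h=2NW2^{3\ell/4}\le2^{3\ell}.
\]

We build an acyclic digraph of size $N^{O(1)}$. Take a copy $A_Z$ of $A$ for each of the $4^\ell$ matrices $Z$. For each $i\le k$ and $u\in\{0,1\}^\ell$, add a source $P_{i,u}$ and a target $Q_{i,u}$, and give the target arcs to $W$ new leaves. For every $Z$ and $i$, \emph{join} $P_{i,Z[\overline{w_i}]}$ to the vertex $p_i$ of $A_Z$, and join the vertex $q_i$ of $A_Z$ to $Q_{i,Z[w_i]}$. A join consists of $N$ directed paths of length two with new middle vertices. At most $W$ vertices are not leaves.

To obtain a temporal graph, number the vertices in topological order, label each arc with the number of its tail, and forget the directions. Every directed path is temporal. An arc traversed backwards has the largest label at the vertex it enters, so only the last edge of a temporal path can be traversed backwards. In particular, every temporal path ending at a leaf is directed.

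First delete a minimum multicut, of size $\kappa$, from every copy. A source $P_{i,u}$ now has directed paths only to targets $Q_{j,u'}$ with $j\ne i$, where $u'$ agrees with $u$ in all positions in which $w_i$ and $w_j$ differ. There are at most $N2^{3\ell/4}$ such targets. Every other vertex has directed paths to at most $N$ targets. The maximum reachability is thus at most $W+N2^{3\ell/4}W\le h$, and so $\opt\le4^\ell\kappa$.

Conversely, suppose that deleting $F$ leaves maximum reachability at most $h^{25/24}$. It suffices to find a multicut of $A$ with at most $m=2|F|/4^\ell$ arcs. If $m\ge N$ we take all arcs, so assume that $m<N$. Call a copy \emph{cheap} if it contains, together with its joins, at most $m$ edges of $F$. At least half of the copies are cheap, and each join of a cheap copy has an intact path. If $F$ induces a multicut on some cheap copy, we return that multicut.

Otherwise every cheap copy $A_Z$ has an index $i$ such that $P_{i,Z[\overline{w_i}]}$ still has a directed path to $Q_{i,Z[w_i]}$. There are at most $N2^\ell$ sources, so one source arises in this way from at least $2^\ell/(2N)$ copies. The corresponding targets are distinct, since $Z[\overline{w_i}]$ and $Z[w_i]$ together determine $Z$. As $|F|<W$, the number of leaves reached by this source is at least
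\[
\frac{2^\ell W}{2N}-|F|\ \ge\ \frac{2^\ell W}{4N}\ =\ h\cdot\frac{2^{\ell/4}}{8N^2}\ >\ h\,2^{\ell/8}\ \ge\ h^{25/24},
\]
which is a contradiction.
\end{proof}

\section{Approximability}\label{sec:approx}

In view of Theorem~\ref{thm:hard}, our polynomial-time algorithms allow outbreaks of size at least a power of $h$. We start from a directed version of the spreading metrics of~\cite{ENRS,Lee}. Given numbers $x_e$ for $e\in E$, we write $x_a=x_{e(a)}$ for an edge node $a$, and $x_a=0$ for a start node.

\begin{definition}[Fractional deletion]
A \emph{fractional deletion} $(x,d)$ consists of numbers $x_e\in[0,1]$ for all edges and $d(a,b)\in[0,1]$ for all ordered pairs of nodes, such that
\begin{enumerate}
\item[(F1)] $d(a,a)=0$ and $d(a,c)\le d(a,b)+d(b,c)$ for all nodes $a,b,c$;
\item[(F2)] $d(a,b)\le x_b$ for every arc from $a$ to $b$;
\item[(F3)] $\sum_b(1-d(a,b))\le h^2$ for every node $a$.
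\end{enumerate}
Its \emph{cost} is $|x|=\sum_{e\in E}x_e$.
\end{definition}

A valid deletion $F$ gives a fractional one. Let $x$ be its indicator, and let $d(a,b)$ be $0$ if $a$ reaches $b$ avoiding $F$ and $1$ otherwise; then (F3) holds by Lemma~\ref{lem:digraph}. Linear programming therefore finds a fractional deletion of cost at most $\opt$ in polynomial time.

Given any fractional deletion, put
\[
B_r(a)=\{b:d(a,b)\le r\},\qquad B(a)=B_{1/2}(a),\qquad M=2h^2.
\]
By (F3) we have $|B(a)|\le M$. Fix a threshold $\xi$ with $0<\xi\le1/(2M)$. We call a node $a$ \emph{heavy} if $x_a\ge\xi$, and \emph{light} otherwise. Light nodes alone cannot carry an infection far.

\begin{lemma}\label{lem:light}
If $a_0,\dots,a_t$ is a walk in $D$ and $a_1,\dots,a_t$ are light, then $d(a_0,a_t)\le M\xi$.
\end{lemma}
\begin{proof}
We may assume that the walk is a path. By (F1) and (F2), $d(a_0,a_i)\le i\xi$ for each $i$. If $t\ge M$, then $a_0,\dots,a_M$ are $M+1$ distinct members of $B(a_0)$, which is impossible.
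\end{proof}

We now give the decomposition on which all our algorithms are based. Its random ranks, and the count of records in its proof, adapt the least-element lists of Cohen~\cite{Cohen} and the bunches of Thorup and Zwick~\cite{TZ}. We use them to make a small summary of each out-ball monotone along all remaining walks.

\begin{lemma}\label{lem:decomp}
Let $K\ge2$ and $J\ge1$ be integers with $K^J\ge M$. Given a fractional deletion, a randomised polynomial-time algorithm finds a set $X$ of edge nodes, a set $U$ of heavy nodes, and for each $c\in U$ a set $C_c$ of heavy nodes, called a \emph{cluster}, with the following properties.
\begin{enumerate}
\item Each cluster $C_c$ has at most $M/\xi$ members, and $c\in B(a)$ for every $a\in C_c$.
\item The sequence of heavy nodes on any walk in $D-X$ can be split into at most $J$ consecutive \emph{runs}, each of which is contained in a cluster.
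\item The expected size of $X$ is at most $5KJ|x|$, and the expected number of clusters containing any given node is at most $2K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a heavy node $c$ \emph{popular} if $c\in B(a)$ for more than $M/\xi$ heavy nodes $a$. The algorithm is as follows.
\begin{enumerate}
\item Let $U$ be the set of heavy nodes that are not popular.
\item Give each $c\in U$ an independent \emph{rank} in $\{1,\dots,J\}$, which is at least $j$ with probability $K^{1-j}$. Let $S_r(a)$ be the set of nodes of highest rank in $U\cap B_r(a)$. This set is empty if $U\cap B_r(a)$ is empty, as it is when $r<0$.
\item Independently choose $\rho$ uniformly from $[0,1/2]$.
\item Let $X$ consist of the popular nodes and all nodes $b$ with $S_{\rho-x_b}(b)\ne S_\rho(b)$.
\item For $c\in U$, let $C_c$ be the set of heavy nodes $a$ with $c\in S_\rho(a)$.
\end{enumerate}
This takes polynomial time, since only the position of $\rho$ among polynomially many thresholds matters. No node with $x_b=0$ is put in $X$, so $X$ contains no start node. Property~1 holds because $S_\rho(a)\subseteq B(a)$ and no member of $U$ is popular.

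For property~2, define the \emph{level} of a node $a$ to be the common rank of the members of $S_\rho(a)$, or $0$ if there are none. Consider an arc from $a$ to $b$ with $b\notin X$. By (F1) and (F2),
\[
S_\rho(b)=S_{\rho-x_b}(b)\subseteq U\cap B_{\rho-x_b}(b)\subseteq U\cap B_\rho(a).
\]
Hence the level of $b$ is at most that of $a$, and if the levels are equal then $S_\rho(b)\subseteq S_\rho(a)$. A heavy node outside $X$ lies in $U$ and in its own ball, so its level is positive. Grouping the heavy nodes of a walk in $D-X$ by level therefore gives at most $J$ consecutive runs. The level is constant between the first and last nodes of a run, so the sets $S_\rho(\cdot)$ are nested along that part of the walk. If $b$ is the last node of the run and $c\in S_\rho(b)$, then the whole run lies in $C_c$.

We turn to property~3. Suppose that there are $m$ heavy nodes. There are at most $mM$ pairs $(a,c)$ with $a$ heavy and $c\in B(a)$. The number of popular nodes is therefore at most $\xi m\le\sum_ax_a=2|x|$.

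Next fix a node $b$, and list the nodes $c\in U\cap B(b)$ in order of increasing $d(b,c)$, breaking ties independently of the ranks. Call $c$ a \emph{record} if no earlier node has higher rank. For $j<J$, each node of rank at least $j$ has rank above $j$ with conditional probability $1/K$, and all records of rank $j$ precede the first node of rank above $j$. Their expected number is thus at most $K$. The expected number of records of rank $J$ is at most $MK^{1-J}\le K$. So there are at most $KJ$ records in expectation.

Every member of $S_\rho(b)$ is a record. If no record $c$ has $\rho-x_b<d(b,c)\le\rho$, then $S_\rho(b)\subseteq B_{\rho-x_b}(b)$, and so $S_\rho(b)=S_{\rho-x_b}(b)$. Given the ranks, each record satisfies these inequalities with probability at most $2x_b$. It follows that
\[
\mathbb E|X|\le2|x|+2KJ\sum_bx_b=(2+4KJ)|x|\le5KJ|x|.
\]

Finally, a node $a$ lies in at most $|S_\rho(a)|$ clusters. Fix $\rho$; we may assume that $U\cap B_\rho(a)$ has at least two members. Take a member $c$, condition on the ranks of the others, and let $j$ be the largest of these ranks. If $j=J$, then $c\in S_\rho(a)$ with probability $K^{1-J}\le K/M$. If $j<J$, then the probability that $c\in S_\rho(a)$ is $K$ times the probability that $c$ has rank above $j$. In all,
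\[
\Pr[c\in S_\rho(a)]\le K/M+K\Pr[S_\rho(a)=\{c\}].
\]
Summing over the at most $M$ choices of $c$ gives $\mathbb E|S_\rho(a)|\le2K$.
\end{proof}

The decomposition need not separate distant nodes. It does, however, give a short description of the endpoint of every remaining walk.

\begin{theorem}\label{thm:poly}
There is a randomised polynomial-time algorithm which, given an integer $k$ with $1\le k\le\lceil\log h\rceil$, computes an $(O(kh^{1/k}),h^{O(k)})$-approximation to \minTR. More precisely, from any fractional deletion $(x,d)$ it obtains a set of expected size $O(kh^{1/k})|x|$ whose deletion leaves maximum reachability $h^{O(k)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:decomp} with $K=\lceil h^{1/k}\rceil$, $J=3k$ and $\xi=1/(4M)$; note that $K^J\ge h^3\ge M$. Let $F$ consist of the edges with $x_e>1/4$ and the edges of the nodes in $X$. Then $\mathbb E|F|\le(4+5KJ)|x|$.

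Fix a vertex $v$, and consider a walk from $s_v$ to a node $b$ that avoids $F$. Suppose that its heavy nodes form $t\le J$ runs. Let $f_i$ and $g_i$ be the first and last nodes of the $i$th run, let $C_{c_i}$ be a cluster containing this run, and put $g_0=s_v$. By Lemma~\ref{lem:light} and (F2), $d(g_{i-1},f_i)\le M\xi+1/4=1/2$ and $d(g_t,b)\le1/4$. Thus
\[
f_i\in B(g_{i-1}),\qquad c_i\in B(f_i),\qquad g_i\in C_{c_i},\qquad b\in B(g_t).
\]
Given $g_{i-1}$, there are at most $M\cdot M\cdot4M^2$ possibilities for $g_i$. The number of possibilities for $b$ is therefore at most $\sum_{t=0}^JM(4M^4)^t=h^{O(k)}$. By Lemma~\ref{lem:digraph}, this bounds the size of the reachability set of $v$.
\end{proof}

Taking $k$ to be constant, or $k=\lceil\log h\rceil$, gives the two ends of the trade-off.

\begin{corollary}\label{cor:log}
\minTR\ has a randomised polynomial-time $(O(h^\gamma),h^{O(1/\gamma)})$-approximation for every fixed $\gamma\in(0,1]$, and a randomised polynomial-time $(O(\log h),h^{O(\log h)})$-approximation.
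\end{corollary}

We also obtain a structural consequence.

\begin{corollary}\label{cor:growth}
Suppose that every vertex of $(G,\lambda)$ reaches at most $h$ vertices by temporal paths with at most $\ell$ edges, where $\ell\ge1$. Then there is a set of $O(|E|\log h/\ell)$ edges whose deletion leaves maximum reachability $h^{O(\log h)}$.
\end{corollary}
\begin{proof}
Put $x_e=1/\ell$ for every edge, and $d(a,b)=\min\{1,\operatorname{dist}_D(a,b)/\ell\}$. The nodes $b$ with $d(a,b)<1$ have at most $h$ distinct heads, so (F3) follows from the last part of Lemma~\ref{lem:digraph}. Apply Theorem~\ref{thm:poly} with $k=\lceil\log h\rceil$.
\end{proof}

Thus, in any class of temporal graphs in which $\ell$ generations of infection produce $2^{o(\ell)}$ cases, deleting an arbitrarily small fraction of the edges makes all outbreaks bounded. This fails for exponential growth. There is a family of acyclic digraphs of bounded degree in which the reachability sets cannot be made bounded by deleting a certain fixed positive fraction of the arcs; these are the non-hypershallow sequences of Cs\'oka and Grabowski~\cite{CG}. Labelled as in Section~\ref{sec:hard}, they satisfy the hypothesis of Corollary~\ref{cor:growth} with $\ell=\Omega(\log h)$ for all large $h$. Hence the factor $O(\log h)$ is optimal relative to the cost of a fractional deletion, whatever function of $h$ is allowed for the outbreak.

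\section{An FPT approximation algorithm}\label{sec:fpt}

We now show that the increase in the outbreak can be almost entirely removed, in time that is polynomial for every fixed $h$.

\begin{theorem}\label{thm:fpt}
There is a randomised algorithm which, given $\varepsilon\in(0,1]$, computes an $(O(\varepsilon^{-1}\log^2h),(1+\varepsilon)h)$-approximation to \minTR\ in time $2^{h^{O(1)}}n^{O(1)}$.
\end{theorem}

The idea is that, by Lemma~\ref{lem:decomp}, a walk that travels distance $\varepsilon/2$ must travel distance $\Omega(\varepsilon/\log h)$ within one cluster. We construct a fractional deletion whose distances behave, on each cluster, as probabilities of separation under a random deletion. A few such random deletions then block all travel of this kind within the cluster. Different clusters need no coordination, because their overlap is small.

Reachability is an integer, so we may replace $\varepsilon$ by $\max\{\varepsilon,1/(2h)\}$. With $M=2h^2$ as before, fix
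\[
K=2,\qquad J=\lceil\log M\rceil,\qquad\delta=\frac{\varepsilon}{6J},\qquad\xi=\frac{\delta}{2M},\qquad q=\lceil M/\xi\rceil+M+4h^3.
\]
Both $1/\xi$ and $q$ are $h^{O(1)}$.

\subsection{Preliminaries for the algorithm}

\subsubsection*{Reducing the degree}

\begin{lemma}\label{lem:degree}
In polynomial time we can delete at most $2\opt$ edges so that every vertex has degree less than $2h$.
\end{lemma}
\begin{proof}
While some vertex has at least $2h$ incident edges, delete $2h$ of them. The deleted groups are disjoint, and a valid deletion keeps at most $h-1$ edges of each group.
\end{proof}

Deleting edges does not increase $\opt$, so we assume from now on that this has been done. Let $L$ be the line graph of $G$. We use only the following consequences.
\begin{enumerate}
\item[(L1)] Each node of $D$ has fewer than $2h$ out-neighbours.
\item[(L2)] For each node $a$, the edges of its out-neighbours, together with $e(a)$ if $a$ is an edge node, form a clique in $L$.
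\item[(L3)] The maximum degree of $L$ is $O(h)$.
\end{enumerate}

\subsubsection*{A local Sherali--Adams relaxation}

Represent a deletion by its indicator $z\in\{0,1\}^E$. Call $S\subseteq E$ \emph{small} if $|S|\le q$ and any two of its members are at distance at most $4h^2$ in $L$. Subsets of small sets are small, and by (L3) there are at most $1+|E|\,h^{O(h^2q)}$ small sets.

For an assignment $\sigma:S\to\{0,1\}$, let $1_\sigma(z)$ indicate that $z$ agrees with $\sigma$ on $S$. Call $\sigma$ \emph{forbidden} if some node reaches nodes with more than $h$ distinct heads using only edges that $\sigma$ sets to $0$.

Our linear program is a restriction of the hierarchy of Sherali and Adams~\cite{SA}. It has a variable $y_S$ for each small set $S$. Every real function on $\{0,1\}^E$ has a unique multilinear expansion $f=\sum_S\hat f_S\prod_{e\in S}z_e$. If only small sets occur in this expansion, define $\pE f=\sum_S\hat f_Sy_S$. The program minimises $\sum_e\pE z_e$ subject to $y_\emptyset=1$ and, for every assignment $\sigma$ to a small set,
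\[
\pE1_\sigma\ge0,\qquad\text{with equality if $\sigma$ is forbidden.}
\]
It can be solved in time $2^{h^{O(1)}}n^{O(1)}$. By Lemma~\ref{lem:digraph}, evaluation at a valid deletion is a feasible choice of $\pE$, so the optimal value is at most $\opt$. Fix an optimal solution.

We call a decision tree \emph{local} if the edges queried on each path from its root to a leaf form a small set. We identify each leaf with the assignment that leads to it.

\begin{lemma}\label{lem:tree}
If $f$ is computed by a local decision tree, then $\pE f$ is defined. If moreover $f\ge0$ at every leaf that is not forbidden, then $\pE f\ge0$.
\end{lemma}
\begin{proof}
We have $f=\sum_\sigma f(\sigma)1_\sigma$, where $\sigma$ ranges over the leaves. Apply linearity and the constraints.
\end{proof}

\subsubsection*{Distances from explorations}

The \emph{exploration from $a$} is a breadth-first search of $D$ from $a$, with ties broken in a fixed way. When it considers an out-neighbour $b$ of a node already found, it queries $z_{e(b)}$, and it finds $b$ if the answer is $0$. It stops early if the nodes found, including $a$, have $h+1$ distinct heads. Let $R_{ab}(z)$ indicate that $b$ is found.

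If the exploration stops early, then the answers form a forbidden assignment. If it does not, then it finds exactly the nodes that $a$ reaches avoiding the deleted edges. By Lemma~\ref{lem:digraph} it considers the out-neighbours of at most $h^2$ nodes, so by (L1) it makes at most $2h^3$ queries.

Let $E_a$ consist of all edges that the exploration from $a$ queries for some $z$, together with $e(a)$ if $a$ is an edge node. Each of these edges belongs to a node within $h^2$ arcs of $a$. By (L2), any two members of $E_a$ are therefore at distance at most $2h^2$ in $L$. In particular the exploration is local, and
\begin{equation}\label{eq:local}
\text{if the sets $E_a$, $a\in Q$, share an edge, then any at most $q$ edges of their union form a small set.}
\end{equation}
Define
\[
x_e=\pE z_e,\qquad d(a,b)=1-\pE R_{ab}.
\]
If $d(a,b)<1$, then $R_{ab}$ is not identically zero. In that case either $b=a$ is a start node, or $b$ is an edge node and $e(b)\in E_a\cap E_b$.

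\begin{lemma}\label{lem:metric}
The pair $(x,d)$ is a fractional deletion of cost at most $\opt$. Moreover, for $0\le r<1$, the nodes in any ball $B_r(a)$ have at most $h/(1-r)$ distinct heads.
\end{lemma}
\begin{proof}
The cost is the value of the linear program. The other claims follow from Lemma~\ref{lem:tree}, which shows at once that $x$ and $d$ take values in $[0,1]$. Since $R_{aa}=1$, we have $d(a,a)=0$.

The triangle inequality is trivial if $a=b$ or $d(a,b)=1$. Otherwise $E_a$ and $E_b$ share an edge, so by~\eqref{eq:local} the exploration from $a$ followed by the exploration from $b$ is local. At its leaves that are not forbidden, transitivity gives $1-R_{ac}\le(1-R_{ab})+(1-R_{bc})$. This proves (F1).

For an arc from $a$ to $b$ we have $e(b)\in E_a$, as is seen by taking $z$ to be all ones. Exploring from $a$ and then querying $e(b)$ is thus local, and $1-R_{ab}\le z_{e(b)}$ at the leaves that are not forbidden. This proves (F2).

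Finally, consider a leaf of the exploration from $a$ that is not forbidden. There $\sum_bR_{ab}\le h^2$, which gives (F3). There also $\sum_{b\in Q}R_{ab}\le h$ for every set $Q$ of nodes with pairwise distinct heads. If such a set $Q$ lies in $B_r(a)$, it follows that $(1-r)|Q|\le h$.
\end{proof}

\subsection{The FPT algorithm}

Apply Lemma~\ref{lem:decomp} to $(x,d)$, and let $C$ be a cluster. A \emph{demand} of $C$ is a pair $(a,b)$ with $a\in C$ and $\delta\le d(a,b)\le1/2$. A \emph{route} for this demand is a walk from $a$ to $b$ that lies inside $B(a)$ and all of whose heavy nodes belong to $C$. A set $Y\subseteq C$ \emph{blocks} $C$ if it meets every route for every demand of $C$. Put
\[
T=\left\lceil\frac2\delta\ln\frac{4M^2}{\xi}\right\rceil=O(\varepsilon^{-1}\log^2h).
\]

\begin{lemma}\label{lem:block}
Every cluster $C$ is blocked by a set of at most $2T\sum_{a\in C}x_a$ nodes.
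\end{lemma}
\begin{proof}
Let $C=C_c$ be non-empty, and let $S$ be the set of edges of its nodes. For each $a\in C$ we have $c\in B(a)$, and hence $e(c)\in E_a$. Since $|S|\le M/\xi$, the set $S$ is small by~\eqref{eq:local}. The numbers $\pE1_\sigma$, for $\sigma:S\to\{0,1\}$, are non-negative and sum to one. They define a probability distribution $\mu$, under which every function $f$ of the coordinates in $S$ has expectation $\pE f$.

Fix a demand $(a,b)$. Let $f(z)$ indicate that some route for it has no heavy node whose edge is deleted. This function depends only on the coordinates in $S$. Consider the decision tree that queries $S$, queries the edges of all nodes in $B(a)$, and then explores from $a$. The nodes in $B(a)$ are edge nodes whose edges lie in $E_a$, and the tree makes at most $M/\xi+M+2h^3\le q$ queries. It is therefore local by~\eqref{eq:local}.

At a leaf that is not forbidden, if $f=1$ and no light node of $B(a)$ has its edge deleted, then a whole route survives and $R_{ab}=1$. So at these leaves
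\[
f\le R_{ab}+\sum_{\substack{u\in B(a)\\ u\text{ light}}}z_{e(u)}.
\]
Lemma~\ref{lem:tree} now gives $\Pr_\mu[f=1]=\pE f\le1-\delta+M\xi=1-\delta/2$.

Draw $T$ independent samples from $\mu$, and let $Y$ consist of the nodes of $C$ whose edges are deleted in at least one of them. There are at most $|C|M\le M^2/\xi$ demands, so $Y$ fails to block $C$ with probability at most $(M^2/\xi)(1-\delta/2)^T\le1/4$. Also $\mathbb E|Y|\le T\sum_{a\in C}x_a$, so $|Y|$ exceeds twice this bound with probability at most $1/2$. Some outcome has both of the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
The algorithm is as follows.
\begin{enumerate}
\item Reduce the degree using Lemma~\ref{lem:degree}.
\item Solve the local relaxation, and compute $(x,d)$.
\item Compute $X$ and the clusters using Lemma~\ref{lem:decomp}.
\item For each cluster $C$, find a smallest blocking set $Y_C$ by trying all subsets of $C$.
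\item Delete the edges with $x_e>\delta$, and the edges of all nodes in $X\cup\bigcup_CY_C$.
\end{enumerate}
Clusters have size $h^{O(1)}$, and whether a set blocks a cluster can be tested by one graph search per demand. Each distance is a sum over the at most $2^{2h^3}$ leaves of an exploration. The running time is therefore $2^{h^{O(1)}}n^{O(1)}$.

Each node lies in at most four clusters in expectation, so Lemma~\ref{lem:block} gives $\mathbb E\sum_C|Y_C|\le8T\sum_ax_a=16T|x|$. The expected number of deleted edges is thus at most
\[
2\opt+(\delta^{-1}+10J+16T)|x|=O(\varepsilon^{-1}\log^2h)\opt.
\]

It remains to bound the reachability. Consider a walk from $s_v$ to a node $b$ that avoids all deleted edges. Its heavy nodes form $t\le J$ runs. Let $f_i$ and $g_i$ be the first and last nodes of the $i$th run, and put $g_0=s_v$.

We claim that $d(f_i,g_i)<\delta$. If not, let $u$ be the first node after $f_i$ on the walk with $d(f_i,u)\ge\delta$; it occurs no later than $g_i$. Since $x_u\le\delta$, we have $d(f_i,u)<2\delta\le1/2$. So the part of the walk from $f_i$ to $u$ lies inside $B(f_i)$. Its heavy nodes belong to the $i$th run, and hence to a single cluster $C$. This part is therefore a route for the demand $(f_i,u)$ of $C$. It must meet $Y_C$, contrary to the choice of the walk.

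By Lemma~\ref{lem:light} and (F2), we also have $d(g_{i-1},f_i)\le M\xi+\delta=3\delta/2$ and $d(g_t,b)\le\delta/2$. Hence
\[
d(s_v,b)\le\frac{5\delta t}{2}+\frac\delta2\le3J\delta=\frac\varepsilon2.
\]
By Lemmas~\ref{lem:digraph} and~\ref{lem:metric}, the vertex $v$ reaches at most $h/(1-\varepsilon/2)\le(1+\varepsilon)h$ vertices.
\end{proof}

\section{``Clocked'' and directed reachability}\label{sec:clocked}

The following model of latent and infectious periods is taken from~\cite{EMMZ}. Fix natural numbers $\alpha\le\beta$, and call $[t+\alpha,t+\beta]$ the \emph{window} of $t\in\mathbb N$. An infection that starts at $v$ at time $t$ can follow any walk from $v$ whose first label is in the window of $t$, and in which each later label is in the window of the preceding label. Vertices may be repeated. In \textsc{Min $(\alpha,\beta)$-TR Edge Deletion}, every such infection must be confined to at most $h$ vertices.

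\begin{theorem}\label{thm:clocked}
Theorems~\ref{thm:poly} and~\ref{thm:fpt} hold for \textsc{Min $(\alpha,\beta)$-TR Edge Deletion}, with constants independent of $\alpha$ and $\beta$.
\end{theorem}
\begin{proof}
Edges whose labels lie in no window are never traversed, and we ignore them. Replace $s_v$ by start nodes $s_{v,t}$, with arcs to the nodes $(v,w)$ for which $\lambda(vw)$ is in the window of $t$. It suffices to keep one start node at $v$ for each of the at most $2\deg(v)+1$ distinct out-neighbourhoods. Give $(u,v)$ the same out-neighbours as $s_{v,\lambda(uv)}$. Then Lemma~\ref{lem:digraph} holds, with one reachability set for each start node. The proof of Theorem~\ref{thm:poly} uses nothing else about the model.

For Theorem~\ref{thm:fpt} we must also establish (L1)--(L3). While some vertex has $2h$ incident edges with labels in a common window, delete them. A valid deletion keeps at most $h-1$ edges of each such group, so this costs at most $2\opt$. Afterwards every vertex has fewer than $2h$ incident edges with labels in any interval of length $\beta-\alpha$, which gives (L1).

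Let two edges be adjacent in $L$ if they share an endpoint and the absolute difference of their labels lies in $[0,\beta-\alpha]\cup[\alpha,\beta]$. Then (L2) holds by the definition of the arcs. The labels of the neighbours of an edge lie in four intervals of length $\beta-\alpha$, so $L$ has maximum degree less than $16h$. This gives (L3).
\end{proof}

Taking $\varepsilon=1/(2h)$ gives an FPT algorithm for the clocked problem that meets the bound $h$ exactly and has ratio $O(h\log^2h)$. The polynomial-time algorithm of~\cite{EMMZ} has ratio $h(h+1)/2$.

The same arguments apply to the static directed problem considered in~\cite{GML}.

\begin{theorem}
Theorem~\ref{thm:poly} holds for the problem of deleting the fewest arcs from a simple digraph so that every vertex reaches at most $h$ vertices. So does Theorem~\ref{thm:fpt}, with running time $n^{h^{O(1)}}$.
\end{theorem}
\begin{proof}
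Use one edge node for each arc, and give every node with head $v$ arcs to all nodes $(v,w)$. Lemma~\ref{lem:digraph} holds, as does the bound $\sum_ax_a\le2|x|$, and no proof has required $D$ to be acyclic. Applying Lemma~\ref{lem:degree} to out-degrees gives (L1). Taking $L$ to be complete gives (L2). Property (L3) was used only to count the small sets, of which there are now $n^{O(q)}$.
\end{proof}

\section{Conclusions and open problems}

We have shown that, for every fixed $h$, outbreaks in an arbitrary temporal network can be confined to $(1+\varepsilon)h$ vertices in polynomial time, using $O(\varepsilon^{-1}\log^2h)$ times the number of deletions needed to confine them to $h$. When $h$ is part of the input, polynomial time suffices for any ratio $O(h^\gamma)$ with polynomially larger outbreaks, and for ratio $O(\log h)$ with quasi-polynomially larger outbreaks. These are bicriteria guarantees: we do not improve the ratio $h$ of~\cite{EMMZ} for \minTR\ when the bound must be met exactly.

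Three questions remain. First, can $\log^2h$ be replaced by $\log h$ in Theorem~\ref{thm:fpt}? Second, can a polynomial-time algorithm combine a polylogarithmic ratio with outbreaks of size $h^C$ for an absolute constant $C$? Theorem~\ref{thm:hard} is an obstacle only for $C\le25/24$. Third, we remove popular nodes by a counting argument that needs all deletions to have the same cost. What can be achieved when contacts have arbitrary costs?

\end{document}
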